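\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{frontmatter}
\title{Large Smooth Solutions of the MHD Equations by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lin, Zhang and Zhou that large, nearly Beltrami data generate global smooth solutions of the three-dimensional MHD system. We perturb around two time-dependent multiples of one fixed field, so that the induction nonlinearity of the background vanishes for all values of the viscosity and the magnetic diffusivity. One contraction in one norm then produces the solution.
\end{abstract}
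\end{frontmatter}

\section{Introduction}

The equations of magnetohydrodynamics (MHD) couple the velocity $u$ of a conducting fluid to the magnetic field $h$ that it carries. For an incompressible fluid filling $\R^3$ they read, for $t>0$,
\begin{align}
&u_t+u\cdot\nabla u-h\cdot\nabla h+\nabla q=\nu\Delta u,\label{mhd1}\\
&h_t+u\cdot\nabla h-h\cdot\nabla u=\mu\Delta h,\\
&\nabla\cdot u=\nabla\cdot h=0,\\
&(u,h)|_{t=0}=(u_0,h_0).\label{mhd4}
\end{align}
Here $q$ is the pressure, and the viscosity $\nu$ and the magnetic diffusivity $\mu$ are arbitrary positive constants.

For the Navier--Stokes equations ($h=0$), small data give global solutions in many critical spaces, from $\dot H^{1/2}$ (Fujita and Kato \cite{FK}) to ${\rm BMO}^{-1}$ (Koch and Tataru \cite{KT}). Lei and Lin \cite{LL} treated the space $\X^{-1}$, where
\[
\|f\|_{\X^k}=\int_{\R^3}|\xi|^k|\widehat f(\xi)|\,d\xi .
\]
Small data results for MHD can be found in \cite{DL,ST,MYZ}.

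Chemin and Gallagher \cite{CG} showed that large Navier--Stokes data can be allowed if a certain nonlinear expression in the data is small. Lei, Lin and Zhou \cite{LLZ} built large solutions from nearly Beltrami fields; see also \cite{DZ,CL}. Lin, Zhang and Zhou \cite{LZZ} obtained the corresponding theorem for MHD. Later work treats Hall-MHD with perturbations in $H^3$ \cite{Zhang}, the case $\nu=\mu$ with $u_0-h_0$ small in a Sobolev space \cite{LP}, and Beltrami pairs on the torus \cite{PT}.

Our purpose is to give a simpler proof of the theorem of \cite{LZZ}. We state it with the regularity of the solution made explicit.

\begin{thm}[Lin, Zhang and Zhou]\label{main}
Let $\nu,\mu,M>0$ and $\alpha_1,\alpha_2\in\R$. There is $\varepsilon>0$, depending only on these five numbers, with the following property. Let $0<\delta\le\min(\varepsilon,\frac12)$ and
\[
u_0=u_{01}+\alpha_1v_0,\qquad h_0=h_{01}+\alpha_2v_0,
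\]
where $u_{01}$, $h_{01}$, $v_0$ are divergence free and
\begin{gather}
\nabla\times v_0=\sqrt{-\Delta}\,v_0,\label{curl}\\
\operatorname{supp}\widehat{v_0}\subset\{1-\delta\le|\xi|\le1+\delta\},\qquad
\|v_0\|_{L^2}\le M\delta^{-1/2},\label{shell}\\
\|u_{01}\|_{\X^{-1}}+\|h_{01}\|_{\X^{-1}}\le\varepsilon.\label{small}
\end{gather}
Then \eqref{mhd1}--\eqref{mhd4} has a global solution $(u,h,q)\in C^\infty((0,\infty)\times\R^3)$ with
\[
(u,h)\in C_b([0,\infty);\X^{-1})\cap L^1(0,\infty;\X^1).
\]
If the data lie in $\X^k$ for all $k\ge0$, for instance if they lie in every $H^k$, then the solution is $C^\infty$ on $[0,\infty)\times\R^3$.
\end{thm}

\begin{rem}
The proof in \cite{LZZ} perturbs around the heat flows $\alpha_1e^{\nu t\Delta}v_0$ and $\alpha_2e^{\mu t\Delta}v_0$. When $\nu\ne\mu$ these need not be parallel, and their cross product requires a separate symmetrization argument, which reappears in \cite{Zhang}. The perturbation is then bounded a priori by means of two norms, a frequency splitting, a bootstrap and Gronwall's inequality.

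We perturb around $\alpha_1e^{-\nu t}v_0$ and $\alpha_2e^{-\mu t}v_0$ instead. The cross product is now zero, and the whole error is $O(\delta^{1/2})$ in $L^2$ by inspection. One application of the Cauchy--Schwarz inequality in time controls both the quadratic term and the large linear term. This constructs the solution for all times at once, with no local existence theory or continuation criterion.
\end{rem}

\begin{rem}
The ingredients have known sources. For an exact Beltrami field our background is a classical explicit solution; see \cite{LP,PT} for such solutions of MHD. The cancellation in $v_0\times(\nabla\times v_0)$ is from \cite{LLZ}. Estimating it in $L^2$, and the bound \eqref{L1}, are from \cite{LZZ}. Absorbing a linear term by an exponential time weight goes back to Bielecki \cite{Bie} and is used for Navier--Stokes in \cite{CG}. Taking the time norm before summing over frequencies is the idea of Chemin and Lerner \cite{ChL}; for fixed point arguments in $\X^{-1}$ see \cite{CW,Bae,LR}. The factor $e^{\sqrt t|\xi|}$, which serves only to give smoothness, comes from the Gevrey method \cite{FT,LR,Bae}. No result of these works is assumed below.
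\end{rem}

\section{Proof of the main result}

Put $\kappa=\frac12\min(\nu,\mu)$. Constants $C$ depend only on $\nu,\mu,\alpha_1,\alpha_2,M$. We normalize the Fourier transform by $f(x)=\int e^{ix\cdot\xi}\widehat f(\xi)\,d\xi$. The shell in \eqref{shell} has volume $O(\delta)$, so
\begin{equation}\label{L1}
\|v_0\|_{L^\infty}\le\|\widehat{v_0}\|_{L^1}\le C\delta^{1/2}\|v_0\|_{L^2}\le C.
\end{equation}

Let $\PP$ be the Leray projection. For $z=(u,h)$ the system is
\begin{equation}\label{sys}
z_t=Dz+Q(z,z),
\end{equation}
where $Dz=(\nu\Delta u,\mu\Delta h)$ and $Q$ is the symmetric bilinear map with
\[
Q(z,z)=\big(\PP\nabla\cdot(h\otimes h-u\otimes u),\ \nabla\times(u\times h)\big).
\]
Its values are divergence free, and $|\widehat{Q(y,z)}|\le C|\xi|\,(|\widehat y|*|\widehat z|)$. Define the background and its error by
\begin{gather*}
Z=(av_0,\,bv_0),\qquad a=\alpha_1e^{-\nu t},\quad b=\alpha_2e^{-\mu t},\\
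R=DZ+Q(Z,Z)-Z_t.
\end{gather*}
Then $w=z-Z$ must solve $w_t=Dw+Q(2Z+w,w)+R$ with initial value $w_0=(u_{01},h_{01})$. In integral form,
\begin{equation}\label{fix}
w=\Phi(w):=g+B(2Z+w,w),
\end{equation}
where
\[
g=e^{tD}w_0+\int_0^te^{(t-s)D}R\,ds,\qquad
B(y,w)=\int_0^te^{(t-s)D}Q(y,w)\,ds.
\]

Write $w^\sharp(t,\xi)=e^{\sqrt t|\xi|}|\widehat w(t,\xi)|$. The symbol of $e^{(t-s)D}$ is at most $e^{-2\kappa(t-s)|\xi|^2}$. Half of this decay absorbs the growth of $e^{\sqrt t|\xi|}$, because
\[
(\sqrt t-\sqrt s)|\xi|\le\sqrt{t-s}\,|\xi|\le\kappa(t-s)|\xi|^2+\frac1{4\kappa}.
\]
Using also $|\xi|\le|\eta|+|\xi-\eta|$, we get
\begin{align}
g^\sharp(t,\xi)&\le Ce^{-\kappa t|\xi|^2}|\widehat{w_0}(\xi)|
+C\int_0^te^{-\kappa(t-s)|\xi|^2}R^\sharp(s,\xi)\,ds,\label{g}\\
B(y,w)^\sharp(t,\xi)&\le C\int_{\R^3}\int_0^t|\xi|e^{-\kappa(t-s)|\xi|^2}
y^\sharp(s,\eta)\,w^\sharp(s,\xi-\eta)\,ds\,d\eta.\label{B}
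\end{align}
For $\lambda>0$, let $E$ be the Banach space of time-dependent pairs of real divergence free fields with finite norm
\[
\|w\|=\int_{\R^3}\big\|\rho\,w^\sharp(\cdot,\xi)\big\|_{L^2(0,\infty)}\,d\xi,
\qquad \rho(t)=\exp\big(\lambda e^{-2\kappa t}\big).
\]
The weight $\rho$ decreases from $e^\lambda$ to $1$. Since $e^{3\sqrt t}\le Ce^{\kappa t}$, we have
\begin{equation}\label{Z}
Z^\sharp(t,\xi)\le Ce^{-\kappa t}|\widehat{v_0}(\xi)|,
\end{equation}
and in particular $Z\in E$. We first show that \eqref{fix} can be solved whenever $g$ is small.

\begin{thm}\label{stab}
There are $\lambda,r>0$, depending only on $\nu,\mu,\alpha_1,\alpha_2,M$, such that
\begin{equation}\label{half}
\|2B(Z+y,w)\|\le\tfrac12\|w\|\qquad\text{for all }y,w\in E\text{ with }\|y\|\le r.
\end{equation}
If $\|g\|\le r/2$, then $\Phi$ is a contraction of the ball $\{\|w\|\le r\}$ into itself.
\end{thm}

\begin{proof}
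For a function $\varphi\ge0$ of time, put
\[
[\varphi]^2=\sup_{t>0}\int_0^t\frac{\rho(t)^2}{\rho(s)^2}\,\varphi(s)^2\,ds.
\]
For $\psi\ge0$, the Cauchy--Schwarz inequality gives
\[
\Big(\rho(t)\int_0^t|\xi|e^{-\kappa(t-s)|\xi|^2}\varphi\psi\,ds\Big)^2
\le[\varphi]^2\int_0^t|\xi|^2e^{-2\kappa(t-s)|\xi|^2}\rho(s)^2\psi(s)^2\,ds.
\]
For every $\xi\neq0$, the integral of the right side over $t>0$ is $[\varphi]^2\|\rho\psi\|_{L^2}^2/(2\kappa)$. Apply this in \eqref{B} with $\varphi=y^\sharp(\cdot,\eta)$ and $\psi=w^\sharp(\cdot,\xi-\eta)$. Minkowski's inequality in $\eta$ and integration in $\xi$ yield
\begin{equation}\label{key}
\|B(y,w)\|\le C\|w\|\int_{\R^3}[y^\sharp(\cdot,\eta)]\,d\eta.
\end{equation}
Since $\rho$ is decreasing and $\rho\ge1$, we have $[\varphi]\le\|\rho\varphi\|_{L^2}$. Since $(\rho^{-2})'=4\kappa\lambda e^{-2\kappa t}\rho^{-2}$, we have $[e^{-\kappa t}]^2\le1/(4\kappa\lambda)$. Hence \eqref{key}, \eqref{Z} and \eqref{L1} give
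\[
\|B(y,w)\|\le C_0\|y\|\,\|w\|,\qquad \|B(Z,w)\|\le C_0\lambda^{-1/2}\|w\|,
\]
with $C_0$ independent of $\lambda$. The choice $r=\lambda^{-1/2}=1/(8C_0)$ proves \eqref{half}. The last assertion follows from $\Phi(0)=g$ and
\[
\Phi(w)-\Phi(w')=2B\Big(Z+\frac{w+w'}2,\ w-w'\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Fix $\lambda$ and $r$ as above. From $v_0\times v_0=0$, the identity $\PP(v_0\cdot\nabla v_0)=-\PP(v_0\times(\nabla\times v_0))$ and \eqref{curl}, we find
\[
R=\Big(\nu a(\Delta+1)v_0+(a^2-b^2)\,\PP\big(v_0\times(\sqrt{-\Delta}-1)v_0\big),\ \ \mu b(\Delta+1)v_0\Big).
\]
On the support of $\widehat{v_0}$, the symbols of $\Delta+1$ and $\sqrt{-\Delta}-1$ have modulus at most $3\delta$. Thus
\[
\|R(t)\|_{L^2}\le Ce^{-2\kappa t}(1+\|v_0\|_{L^\infty})\,\delta\|v_0\|_{L^2}\le Ce^{-2\kappa t}\delta^{1/2}.
\]
Moreover, $\widehat R$ is supported in the ball $|\xi|\le3$, on which $|\xi|^{-1}$ is square integrable. Therefore $\int|\xi|^{-1}R^\sharp\,d\xi\le Ce^{-\kappa t}\delta^{1/2}$. The norm of $e^{-\kappa t|\xi|^2}$ in $L^2_t$ is $C/|\xi|$, so \eqref{g} and Young's inequality in time give
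\[
\|g\|\le Ce^\lambda\int_{\R^3}\Big(|\widehat{w_0}|+\int_0^\infty R^\sharp\,ds\Big)\frac{d\xi}{|\xi|}
\le Ce^\lambda(\varepsilon+\delta^{1/2}).
\]
Choose $\varepsilon$ with $Ce^\lambda(\varepsilon+\varepsilon^{1/2})\le r/2$. By Theorem \ref{stab}, equation \eqref{fix} has a solution $w\in E$.

\emph{Smoothness.} With $*$ denoting convolution in $\xi$, set
\[
\Gamma(\xi)=\frac1{|\xi|}\Big(|\widehat{w_0}|+\int_0^\infty R^\sharp\,ds\Big)
+\int_0^\infty(2Z+w)^\sharp*w^\sharp\,ds.
\]
We have just seen that the first term is integrable. By Cauchy--Schwarz in $s$, the integral of the second is at most $\|2Z+w\|\,\|w\|$. By \eqref{fix}--\eqref{B}, for almost every $\xi$ the function $\widehat w(\cdot,\xi)$ is continuous, starts from $\widehat{w_0}(\xi)$, and satisfies
\[
|\widehat w(t,\xi)|\le C|\xi|e^{-\sqrt t|\xi|}\,\Gamma(\xi),\qquad
\int_0^\infty|\xi||\widehat w(t,\xi)|\,dt\le C\,\Gamma(\xi).
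\]
By dominated convergence, $z=Z+w$ lies in $C_b([0,\infty);\X^{-1})\cap L^1(0,\infty;\X^1)$ and is continuous for $t>0$ with values in $\mathcal A=\bigcap_{k\ge0}\X^k$. Derivatives, products and bounded Fourier multipliers act continuously on $\mathcal A$, so \eqref{sys} gives $z\in C^\infty((0,\infty);\mathcal A)$ by induction. The same then holds for
\[
q=(-\Delta)^{-1}\sum_{i,j}\partial_i\partial_j(u_iu_j-h_ih_j).
\]
Since $\|\partial^\beta f\|_{L^\infty}\le\|f\|_{\X^{|\beta|}}$, the triple $(u,h,q)$ is a smooth solution of \eqref{mhd1}--\eqref{mhd4}.

Finally, suppose that the data lie in $\mathcal A$. Then all spatial derivatives of $g$ and $Z$ belong to $E$. Let $y_n=\Phi^n(0)$, so that $\|y_n\|\le r$ and $y_n\to w$. By Leibniz' rule, $\partial^\beta y_{n+1}$ is the sum of $\partial^\beta g$, of $2B(Z+y_n,\partial^\beta y_n)$, and of terms $B(\cdot,\cdot)$ in which each $y_n$ carries fewer than $|\beta|$ derivatives. Induction on $|\beta|$ and \eqref{half} give $\|\partial^\beta y_{n+1}\|\le\frac12\|\partial^\beta y_n\|+K_\beta$ with $K_\beta$ independent of $n$. By Fatou's lemma, $\|\partial^\beta w\|\le2K_\beta$. Hence $|\xi|^k\Gamma\in L^1$ for all $k\ge0$, and the preceding paragraph applies on $[0,\infty)$.
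\end{proof}

\begin{rem}
The assumption $u_0,h_0\in C^\infty$ made in \cite{LZZ} is not needed for smoothness at positive times. At $t=0$ a condition at spatial infinity is natural, since smoothness and \eqref{small} alone do not give the formula for $q$ a meaning there. Indeed, take a nonzero $\phi\in C_c^\infty(\{|x|<\frac12\})$. The smooth field $\nabla\times\sum_{j\ge1}2^{-j}\phi(x-je_2)\cos(N_jx_1)e_3$ has $\X^{-1}$ norm at most $\|\widehat\phi\|_{L^1}$, but its square is not tempered if $N_j$ grows fast enough.
\end{rem}

\begin{rem}
The value $\delta=0$ appears in \cite{LZZ} as a limiting case. An $L^2$ field with spectrum on the unit sphere is zero. If instead $\widehat{v_0}$ is a measure on the sphere with total variation at most $M$, then $R=0$, and the same argument constructs $w$, with $|\widehat{v_0}(\eta)|\,d\eta$ read as the total variation measure.
\end{rem}

\end{document}
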